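# The volume of alternating link complements via graph immersions

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

How much of the geometry of a link complement can be seen in a diagram? Lackenby [11] showed that an alternating diagram determines the hyperbolic volume up to a bounded factor, by a simple count. This paper gives a short proof of his theorem. Its main step is to estimate the Euler characteristic of one finite graph.

A *bigon* of a link diagram $D$ is a region with exactly two crossings on its boundary. Group two crossings together whenever they lie on a common bigon. The resulting classes are the *twists* of $D$, and their number is the *twist number* $t(D)$. The diagram is *prime* if no simple closed curve that meets the projection transversely in just two points, away from the crossings, has crossings on both sides. Let $v_3\approx 1.01494$ and $v_8\approx 3.66386$ be the volumes of the regular ideal tetrahedron and octahedron.

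**Theorem 1.** (Lackenby [11]) *If a hyperbolic link $K\subset S^3$ has a prime alternating diagram $D$, then*
$$v_3(t(D)-2)/2\ \le\ \mathrm{Volume}(S^3-K)\ <\ v_3(16t(D)-16).$$

The proof also gives the known refinements. The upper bound comes out as $10v_3(t(D)-1)$, as in the appendix to [11] by Agol and D. Thurston, and holds for any diagram of $K$. The lower bound doubles when $D$ is twist-reduced. It improves by a further factor of $v_8/(2v_3)$ if one uses the work of Agol, Storm and W. Thurston [2].

For the upper bound, we use the triangulation of an augmented link complement from the appendix to [11]. We straighten it directly in $S^3-K$, following W. Thurston's spinning construction [15]. So we need not know that the augmented link is hyperbolic, or that Dehn filling decreases volume.

For the lower bound, we follow Lackenby in applying Agol's guts inequality [1] to checkerboard surfaces. The work lies in showing that the guts are large. In [11], this is done by putting product discs and annuli into normal form and classifying them, with the help of a characteristic decomposition of the diagram. The textbook account [13, Chapter 13] and the generalisations [5, 8] also use normal surfaces.

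We use no normal surfaces and classify no annuli. The boundary of the surface's neighbourhood sits in the surface's exterior, and up to homotopy this inclusion is an immersion of graphs. The fibre product of this immersion with itself bounds the size of the characteristic $I$-bundle. Its Euler characteristic is controlled by the fact that two arcs in a disc must meet if their endpoints alternate. The annuli that are hardest to classify contribute nothing to this count. A short induction deals with diagrams that are not twist-reduced.

Several ingredients have appeared before. Immersions and their fibre products are Stallings' tools [14]. Girão and Purcell [6] use the same graph model, for orientable surfaces, to study fibring. The relation between characteristic submanifolds and intersections of boundary subgroups is well known; see Walsh [16]. The argument with two arcs is the counterpart of [11, Lemma 7]. Dasbach and Lin [4] related the Betti numbers in §4 to the twist number.

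## 2. The upper bound on volume

Write $t=t(D)$. Since $K$ is hyperbolic, $D$ is connected and is not a closed 2-braid. As $D$ is also prime, $t\ge2$, and a twist with $k$ crossings is a row of $k-1$ bigons.

Let $X=S^3-K=\mathbb H^3/\pi_1X$, and let $C$ be a link in $X$. Take a triangulation of $X-C$, allowing both ideal and finite vertices, and lift it to the preimage of $X-C$ in $\mathbb H^3$. A *placement* is a $\pi_1X$-equivariant map from the vertices of the lifted triangulation to $\partial\mathbb H^3$. Placements exist, because each vertex stabiliser is a cusp group, cyclic or trivial, and so fixes a point at infinity. One vertex in each orbit of finite vertices may be placed anywhere.

A placement turns each tetrahedron of $X-C$ into a geodesic ideal tetrahedron. Its signed volume is at most $v_3$, and is zero if two of its vertices are placed at the same point.

**Lemma 2.** *For any placement, the signed volumes add up to $\mathrm{Volume}(X)$.*

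*Proof.* Pass to the second barycentric subdivision. Place each new vertex at the same point as some vertex of the smallest old simplex containing it. For the neighbours of an old vertex $x$, choose $x$ itself. On each old tetrahedron, this choice defines a simplicial map of degree one, so the sum is unchanged.

The star of each ideal vertex on $C$ is now a cone on a torus, and each lift of it has all its vertices placed at one point. Replace it by a triangulated solid torus neighbourhood of that component of $C$, placing the vertices at the same point. The tetrahedra removed and added all have volume zero. We now have a simplicial triangulation of $X$.

The signed volume of a geodesic cone on a closed oriented surface does not depend on the choice of apex in $\mathbb H^3\cup\partial\mathbb H^3$. So we may move the finite vertices to their actual positions, one orbit at a time, without changing the sum. The geodesic tetrahedra then define the usual straightening map $X\to X$, which is proper and has degree one [15, Chapter 6]. $\square$

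Encircle each twist by a circle that bounds a disc, perpendicular to the projection sphere and punctured by the two strings of the twist. For a lone crossing, either direction will do. Let $C$ be the union of these circles.

Cut $X-C$ along the punctured discs. Undo each twist by rotating one side of its disc through a multiple of $\pi$, so that the strings lie in the projection sphere. Then cut along this sphere. The result is two mirror-image ideal polyhedra $P_1$ and $P_2$, with faces of two kinds.

- The sphere divides each side of each punctured disc into two ideal *triangles*, giving $2t$ in each $P_i$. Rotation through $\pi$ preserves this division, so the triangles are glued in pairs.
- Each non-bigon region of $D$ gives a *polygon* of $P_1$, glued to its mirror image in $P_2$. A twist supplies two edges to each polygon along its sides and one to each polygon at its ends. So the polygons of $P_1$ have $6t$ edges in all.

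Cone each $P_i$ from an interior vertex $u_i$. The triangles give $4t$ tetrahedra. The two cones on a polygon with $d$ edges form a bipyramid, which we divide into $d$ tetrahedra around an edge from $u_1$ to $u_2$. This triangulates $X-C$ with $10t$ tetrahedra.

Fix one twist. Its circle gives an ideal vertex $w_i$ of each $P_i$. Choose a placement that puts $u_i$ at the same point as $w_i$ in every lift of $P_i$. The four tetrahedra on the triangles at $w_1$ and $w_2$ then have volume zero. So do all those in the bipyramids on the two polygons along the sides of the twist. Since $D$ is prime and $t\ge2$, these polygons are distinct and each meets another twist, so each has at least three edges. Thus at least ten tetrahedra have volume zero, and Lemma 2 gives
$$\mathrm{Volume}(S^3-K)\le v_3(10t-10)<v_3(16t-16).$$

This argument did not need $D$ to be alternating. Primality is no restriction either. Any diagram of a hyperbolic link can be made prime by erasing unknotted summands, and this does not increase its twist number.

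## 3. The lower bound on volume

Let $M$ be the exterior of $K$, and let $S$ be a properly embedded surface in $M$. Write $\tilde S$ for the frontier of its regular neighbourhood $\mathcal N(S)$, and $M_S$ for the closure of $M-\mathcal N(S)$. Call $S$ *essential* if $\tilde S$ is incompressible, boundary-incompressible and not boundary-parallel.

In that case, the pair $(M_S,\tilde S)$ has a characteristic submanifold $\Sigma$ [9, 10], and $\mathrm{Guts}(M_S)$ is the closure of $M_S-\Sigma$. We need only the following parts of the definition. The frontier of $\Sigma$ consists of annuli and tori. Each component of $\Sigma$ is either Seifert fibred or an *essential $I$-bundle*. The latter means that it is $\pi_1$-injective, its horizontal boundary lies in $\tilde S$, and no fibre can be homotoped in $M_S$ into $\tilde S$ keeping its endpoints fixed.

**Theorem.** (Agol [1]; Agol, Storm and Thurston [2]) *For any essential surface $S$ in an orientable finite volume hyperbolic 3-manifold $M$,*
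$$\mathrm{Volume}(M)\ge-2v_3\,\chi(\mathrm{Guts}(M_S)).$$

This is the inequality used in [11]. The published version, which combines [2, Theorem 9.1] with Miyamoto's estimate [12], has the larger constant $v_8$ in place of $2v_3$. For one-sided $S$, the theorem is applied to $\tilde S$. The extra piece $\mathcal N(S)$ is an $I$-bundle and has no guts.

Colour the regions of $D$ black and white in checkerboard fashion. The black *Tait graph* $G\subset S^2$ has a vertex in each black region and an edge through each crossing. Its faces correspond to the white regions. Exchanging the colours gives the white Tait graph $G^*$.

Since $D$ is prime, $G$ has no loops and each face is bounded by an embedded cycle. Since $D$ is not a closed 2-braid, $G$ has at least three vertices and at least three faces. Let $f(G)$ be the number of faces, $b(G)$ the number of bigon faces, and $r(G)=f(G)-b(G)$. If $D$ has $c$ crossings, then it has $c+2$ regions, of which $c-t$ are bigons. Hence
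$$r(G)+r(G^*)=t+2.\tag{1}$$

Call $G$ *tidy* if no cycle of length two has vertices on both sides of it. The usual condition that $D$ is *twist-reduced* says that $G$ and $G^*$ are both tidy. The next lemma is proved in §4.

**Lemma 3.** *The link $K$ has a prime alternating diagram whose black Tait graph $G'$ is tidy and satisfies $r(G')\ge r(G)/2+1$.*

The black *checkerboard surface* $B$ spans $K$. It consists of a horizontal disc at each vertex of $G$ and a half-twisted band along each edge. We show below that it is essential, and we prove the following in §5.

**Theorem 4.** *If a prime alternating diagram of $K$ has tidy black Tait graph $G$ and black checkerboard surface $B$, then*
$$-\chi(\mathrm{Guts}(M_B))\ge r(G)-2.$$

These results give the lower bound. Applying Agol's inequality and Theorem 4 to the diagram from Lemma 3, we get
$$\mathrm{Volume}(S^3-K)\ge2v_3(r(G')-2)\ge v_3(r(G)-2).$$
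By symmetry, the volume is also at least $v_3(r(G^*)-2)$. By (1), the average of these two bounds is $v_3(t-2)/2$, as required. If $D$ is twist-reduced, we can omit Lemma 3 and obtain $v_3(t-2)$.

We now describe the inclusion $\tilde B\to M_B$ in terms of graphs. Make the discs and bands of $B$ thin, so that $M_B$ is identified with the exterior of a regular neighbourhood of $G$. The projection sphere meets $M_B$ in one disc for each face of $G$, and these discs cut $M_B$ into an upper and a lower ball. So there is a homotopy equivalence
$$h\colon M_B\to\Theta,$$
where $\Theta$ is the graph with two vertices, $+$ and $-$, joined by one edge for each face of $G$. In particular,
$$\chi(M_B)=2-f(G).\tag{2}$$

Push $G$ off $B$ in both normal directions to obtain a spine $\Gamma$ of $\tilde B$. Each vertex $x$ of $G$ gives a vertex $x^+$ above the sphere and a vertex $x^-$ below it. Start at $x^+$ and follow an edge of $G$ from $x$ to $x'$. The normal vector makes a half turn, so we pass once through the sphere and arrive at $x'^-$. Because $D$ is alternating, all the bands twist with the same handedness. So we always pass through the sphere on the same side of our direction of travel, say the left.

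Orient the boundary of each face so that the face is on its left, and call its directed edges the *sides* of the face. Every directed edge of $G$ is a side of exactly one face. After a homotopy of $h$, we have the following description.

> The graph $\Gamma$ has one edge from $x^+$ to $x'^-$ for each side $xx'$ of each face $R$. The map $h$ sends it homeomorphically to the edge of $\Theta$ corresponding to $R$.

A face has at most one side starting at a given vertex, and at most one ending there. Therefore $h|_\Gamma$ is an *immersion*, meaning that it is locally injective. This gives a quick proof of a fact going back to Aumann [3].

**Lemma 5.** *The surface $B$ is essential.*

*Proof.* An immersion of graphs sends reduced paths to reduced paths, so it is $\pi_1$-injective. Hence $\tilde B$ is incompressible in $M_B$. It is also incompressible in the $I$-bundle $\mathcal N(B)$, and therefore in $M$.

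In an irreducible orientable 3-manifold with toral boundary, a connected two-sided incompressible surface that is boundary-compressible is an annulus [7, §1.2]. But $\chi(B)=\chi(G)=2-f(G)<0$, and each component of $\tilde B$ covers $B$. So no component is boundary-compressible or boundary-parallel. $\square$

## 4. Parallel edges in a Tait graph

In this section, $G$ may be any connected loopless graph in $S^2$ with at least three vertices, whose faces are bounded by embedded cycles. Let $\beta(G)$ be the first Betti number of its underlying simple graph, obtained by identifying edges with the same endpoints.

If two vertices are joined by exactly $k\ge1$ edges, these edges divide the sphere into $k$ open discs, which we call *lunes*. When $G$ is tidy, exactly one lune contains vertices, and the others are bigon faces. In that case, the $k$ edges border at most $k+1$ faces, and
$$b(G)=\sum(k-1),\tag{3}$$
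where the sum is over unordered pairs of adjacent vertices.

**Lemma 6.** *If $G$ is tidy, then $r(G)=\beta(G)+1$. In general, $r(G)\le2\beta(G)$.*

*Proof.* The first Betti number of $G$ is $f(G)-1$. If $G$ is tidy, then by (3) its underlying simple graph has $b(G)$ fewer edges, so $\beta(G)=r(G)-1$. In particular, some face is not a bigon. Its boundary gives a cycle in the simple graph, so $\beta(G)\ge1$ and $r(G)\le2\beta(G)$.

If $G$ is not tidy, take a cycle of length two with vertices on both sides. Let $G_1$ and $G_2$ be the parts of $G$ in the two closed discs that it bounds. The only new face of each is a bigon, so $r(G)=r(G_1)+r(G_2)$. Their underlying simple graphs meet in a single edge, so $\beta(G)=\beta(G_1)+\beta(G_2)$. The inequality follows by induction on the number of vertices. $\square$

*Proof of Lemma 3.* Suppose that $G$ is not tidy. Then some vertices $x$ and $y$ are joined by $k$ edges, and at least two of the resulting lunes contain vertices. Between the regions $x$ and $y$, the diagram is a circular chain of tangles. It has a single crossing for each of the $k$ edges, and a larger tangle for each lune that contains vertices.

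A flype moves one of these crossings past a neighbouring tangle and turns that tangle over. The result is another prime alternating diagram of $K$. In the Tait graph, the edge moves past the corresponding subgraph, which is reflected and reattached with $x$ and $y$ interchanged. This changes neither the number of vertices nor which pairs of edges have the same endpoints. So it preserves $\beta$.

Use flypes to bring all $k$ crossings into one row. The bigons inside the larger tangles survive, and the number of bigons between the $k$ edges rises from at most $k-2$ to $k-1$. So $b$ increases while $f$ stays fixed. After finitely many repetitions we reach a tidy graph $G'$, and Lemma 6 gives
$$r(G')=\beta(G')+1=\beta(G)+1\ge r(G)/2+1.\qquad\square$$

## 5. The guts of a checkerboard surface's exterior

Assume now that $G$ is tidy. Consider the fibre product of $h|_\Gamma$ with itself, with the diagonal removed:
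$$\Phi=\{(p,q)\in\Gamma\times\Gamma:\ p\ne q,\ h(p)=h(q)\}.$$
This is a finite graph. It has two vertices $(x,y)^+$ and $(x,y)^-$ for each ordered pair of distinct vertices of $G$. It has an edge from $(x,y)^+$ to $(x',y')^-$ for each ordered pair of distinct sides $xx'$ and $yy'$ of a common face. Thus *the edges at $(x,y)^\pm$ correspond bijectively to the faces of $G$ incident to both $x$ and $y$.* In particular, the first projection $\Phi\to\Gamma$ is an immersion.

Form $\Phi_0$ from $\Phi$ by repeatedly deleting vertices of valence at most one, together with their edges. The tree components disappear, and the other components keep their homotopy type.

**Lemma 7.** $-\chi(\Phi_0)\le2b(G)$.

*Proof.* Suppose that $(x,y)^+$ has valence at least three in $\Phi_0$. Take an edge of $\Phi_0$ at this vertex, given by sides $xx'$ and $yy'$ of a face $R$. We claim that one of these sides joins $x$ and $y$.

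If not, then $x,x',y,y'$ are distinct, and occur in this order around $\partial R$. The vertex $(x',y')^-$ has valence at least two, so some face $R'\ne R$ is incident to $x'$ and $y'$. Let $R''\ne R$ be any face incident to $x$ and $y$. Draw an arc from $x'$ to $y'$ through the interior of $R'$, and an arc from $x$ to $y$ through the interior of $R''$. Both lie in the disc $S^2-\mathrm{int}(R)$, and their endpoints alternate on its boundary. So they meet, and $R''=R'$. Hence only two faces are incident to both $x$ and $y$. This contradicts the assumption on valence, and proves the claim.

The same argument applies at $(x,y)^-$, using the sides that end at $x$ and $y$. So a vertex $(x,y)^\pm$ of $\Phi_0$ has valence two if $x$ and $y$ are not adjacent. If they are joined by $k\ge1$ edges, it has valence at most $k+1$, since these edges border at most $k+1$ faces. Each unordered pair $\{x,y\}$ gives four vertices of $\Phi$. Therefore, by (3),
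$$-2\chi(\Phi_0)=\sum_{v\in V(\Phi_0)}(\mathrm{valence}(v)-2)\le4\sum(k-1)=4b(G).\qquad\square$$

Let $\Sigma$ be the characteristic submanifold of $(M_B,\tilde B)$, and let $E$ be the union of its components with negative Euler characteristic. These are essential $I$-bundles. Their horizontal boundary $F\subset\tilde B$ doubly covers their base, so $\chi(F)=2\chi(E)$.

**Lemma 8.** $-\chi(F)\le-\chi(\Phi_0)$.

*Proof.* For each component $\Psi$ of $\Phi$, the first projection $\Psi\to\Gamma\subset\tilde B$ is $\pi_1$-injective. Let $Y_\Psi$ be the corresponding covering space of a component of $\tilde B$, so that $\pi_1Y_\Psi\cong\pi_1\Psi$. We first show that each component $F'$ of $F$ lifts to some $Y_\Psi$.

Let $U$ be the universal cover of $M_B$, and let $T$ be the tree that covers $\Theta$. The group $\pi_1M_B$ acts freely on both, and $h$ lifts to an equivariant map $U\to T$. Choose a component of the preimage of $F'$ in $U$. Its stabiliser $H\cong\pi_1F'$ is non-trivial. It lies in a component $S_1$ of the preimage of $\tilde B$, and the $I$-fibres that start on it all end on one such component $S_2$. We have $S_1\ne S_2$, since otherwise a fibre could be homotoped into $\tilde B$.

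Let $\Gamma_i\subset S_i$ be the preimage of $\Gamma$. It is connected and immerses in $T$, so it maps isomorphically onto a subtree $T_i$. Both subtrees are $H$-invariant, so both contain the axis of any non-trivial element of $H$. Hence $T_1\cap T_2$ is a non-empty $H$-invariant tree.

A point of $T_1\cap T_2$ has one preimage in $\Gamma_1$ and one in $\Gamma_2$. These project to distinct points of $\Gamma$. Otherwise, a non-trivial covering transformation would take one to the other, and so would fix a point of $T$. We therefore obtain a map
$$(T_1\cap T_2)/H\to\Phi,$$
with image in some component $\Psi$. Its composition with the first projection is induced by the $H$-equivariant embedding $T_1\cap T_2\to S_1$. So $\pi_1F'$ is conjugate into the image of $\pi_1\Psi$, within the fundamental group of the component of $\tilde B$ containing $F'$. Thus $F'$ lifts to $Y_\Psi$. Note that $\Psi$ is not a tree.

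Choose one such lift for each component of $F$, and let $F_\Psi$ be the union of those in $Y_\Psi$. The lifts are embedded and disjoint, because $F$ is embedded in $\tilde B$. Shrink them slightly so that they miss $\partial Y_\Psi$.

Suppose that $\Psi$ is not a tree. Since $\pi_1Y_\Psi$ is finitely generated, $Y_\Psi$ has a compact core containing $F_\Psi$ in its interior. This core has Euler characteristic $\chi(\Psi)\le0$. Every component of $F_\Psi$ is $\pi_1$-injective and is not a disc, so no curve of $\partial F_\Psi$ bounds a disc. Hence each component of the rest of the core has non-positive Euler characteristic, and $\chi(\Psi)\le\chi(F_\Psi)$. Summing over the components $\Psi$ that are not trees gives $\chi(\Phi_0)\le\chi(F)$. $\square$

*Proof of Theorem 4.* By Lemmas 7 and 8,
$$\chi(\Sigma)\ge\chi(E)=\chi(F)/2\ge-b(G).$$
The guts meet $\Sigma$ along annuli and tori, so (2) gives
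$$-\chi(\mathrm{Guts}(M_B))=-\chi(M_B)+\chi(\Sigma)\ge f(G)-2-b(G)=r(G)-2.\qquad\square$$

This completes the proof of Theorem 1.
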